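\documentclass[pre,aps,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The combing time: guaranteed removal of vortices from Bose-Einstein condensates by lattices and open combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mohapatra \emph{et al.} showed experimentally that a one-dimensional optical lattice can clear a Bose-Einstein condensate of vortices, and located favorable lattice parameters numerically. In the present work we obtain a quantitative law for this process within the dissipative particle model of vortex motion. For a lattice of amplitude $V_0$ and period $x_w$, acting on a trapped cloud of chemical potential $\mu$, we prove upper and lower bounds showing that the removal time scales as $x_w^2(1+2\mu/V_0)^2$ divided by the friction coefficient. Without the lattice it scales as the squared radius of the cloud. The law holds for a weakly damped vortex in shallow as well as deep lattices. For amplitudes slightly above $2\mu$ and beyond, and in the presence of thermal noise, it holds up to logarithms for every initial configuration of any number of interacting vortices. We then propose an open comb whose teeth leave the condensate connected. It carries the same guarantee, is optimal up to constants and logarithms for its total wall length, and, within the model, is withdrawn without creating new vortices.
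\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices are long-lived excitations of a Bose-Einstein condensate (BEC)~\cite{Fetter}. Friction with the thermal cloud eventually drives them to the edge of the condensate~\cite{Fedichev,Duine,Yan,Moon}, but the time required grows as the square of the cloud radius. This is an obstacle whenever an experiment must start from the motional ground state.

Mohapatra \emph{et al.}~\cite{comb} recently introduced the \emph{vortex comb}, in which a one-dimensional optical lattice (OL) is applied and then removed. In their three timing series, $68\%$ to $90\%$ of the runs ended free of vortices. Their simulations of the damped Gross-Pitaevskii equation (GPE), most of which start from one state with 18 vortices, identify an optimal range of lattice parameters. They also show that a strong lattice creates new vortices as it is ramped down. That work provides neither a formula for the removal time nor a guarantee for other initial states.

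Related theory does not supply these. Vortex motion in an OL has been studied variationally and numerically~\cite{Kev03}, and the decay of many vortices has been simulated with dissipative point vortices~\cite{Kim}. Rigorous collision-time estimates exist for the closely related dynamics of screw dislocations, when one defect starts near a wall or two start near each other~\cite{Hudson}. Annihilation times are also known for vortices clustered in caps on a sphere~\cite{Chen}. Stable vortex equilibria have been ruled out in simply connected uniform samples with small cores~\cite{Serfaty05}, but this does not give a rate.

Here we determine the removal time of the comb up to constants and logarithms, extend the guarantee to arbitrary vortex configurations, and give a modified comb that avoids the ramp-down problem. We build on three existing ideas: escape caused by phase-space expansion~\cite{Bowen}, averaging along the orbits of a fast conservative flow~\cite{FW,BHN}, and Liouville's equation for the self-energy of a vortex~\cite{Richardson}. Our theorems concern the particle description of vortices, which requires fringes wider than the healing length. They are not theorems about the full GPE, and they do not describe the separation of density and phase observed in Ref.~\cite{comb} for the narrowest fringes.

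The paper is organized as follows. Section~\ref{sec:setup} sets up the model. Section~\ref{sec:results} states and proves the removal law and then turns to optimized protocols. Section~\ref{sec:concl} summarizes our findings and their limits.

\section{Theoretical Setup}
\label{sec:setup}

The two-dimensional damped GPE of Ref.~\cite{comb} reads
\begin{equation}
(i-\gamma)\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+g_{\rm 2D}|\Psi|^2+\frac m2(\omega_x^2x^2+\omega_y^2y^2)+\frac{V_0}{2}\sin kx-\mu\Big]\Psi ,
\end{equation}
with $k=2\pi/x_w$. Its Thomas-Fermi (TF) density, in units of $\mu/g_{\rm 2D}$, is the positive part of
\begin{equation}
\rho(x,y)=a(x)-\frac{y^2}{R_y^2},\qquad a(x)=1-\frac{x^2}{R_x^2}-\epsilon\sin kx,\qquad \epsilon=\frac{V_0}{2\mu},
\label{eq:rho}
\end{equation}
where $R_y\le R_x$ are the TF radii. From now on we set $\hbar/m=1$.

On scales larger than the healing length $\xi$, vortices with charges $q_i=\pm1$ and positions $X_i$ are described by
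\begin{equation}
dX_i=-\big(q_i\,\hat z\times\nabla_iH+\alpha\nabla_iH\big)\,dt+\sqrt{2D}\,dW_i,\qquad
H=\sum_i\Phi(X_i)+\sum_{i<j}q_iq_jG(X_i,X_j).
\label{eq:model}
\end{equation}
Here $\alpha>0$ is the mutual friction coefficient, the $W_i$ are independent planar Brownian motions, and $D\ge0$ is the thermal diffusion constant. The damped GPE corresponds to $D=0$, with $\alpha$ proportional to $\gamma$. Microscopic expressions for $\alpha$ and $D$ are derived in Ref.~\cite{Mehdi}.

The vortices live in a bounded region $\Omega$ with piecewise smooth boundary. A vortex is removed when it reaches $\partial\Omega$, and two opposite vortices are removed when their distance falls to $\xi$. We denote the initial number of vortices by $N$, the number at time $t$ by $n(t)$, and the lifetime of vortex $i$ by $T_i$. We consider two settings.

\begin{enumerate}
\item \emph{Trap and lattice.} Here $\Phi=(\Lambda/2)\ln\rho$ and $\Omega=\{\rho>\rho_c\}$. The constant $\Lambda$ is the usual vortex logarithm, and $\rho_c>0$ is the density that marks the edge of the cloud. As in the standard particle model for trapped BECs~\cite{Middelkamp}, $G$ is a positive multiple of $-\ln|X_i-X_j|$. At leading order in $\Lambda$ the interactions are negligible, and each vortex follows the law obtained rigorously from GPE-type equations in Refs.~\cite{Jerrard,Tice}.

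\item \emph{Hard walls.} A uniform fluid fills a region $U$ of diameter $L$ whose components are simply connected, as in optical box traps~\cite{Gauthier}. The kernel $G=-\ln|X_i-X_j|+G_{\rm reg}(X_i,X_j)$ is the Dirichlet Green function of $U$. The self-energy is $\Phi(X)=\frac12G_{\rm reg}(X,X)=\frac12\ln r(X)$, where $r$ is the conformal radius. The region $\Omega$ consists of the points of $U$ farther than $\xi$ from $\partial U$.
\end{enumerate}

In both settings we give the vortices a core by convolving $-\ln|X_i-X_j|$ with a smooth radial probability density supported within the radius $\xi$. The result is unchanged beyond $\xi$ and superharmonic inside. Only like-signed vortices come that close, so on all allowed configurations
\begin{equation}
q_iq_j\nabla_i^2G(X_i,X_j)\le0 .
\label{eq:super}
\end{equation}
This is the only structural property of the interaction that we use.

Let $v$ bound the drift speed of each vortex. It will enter only through logarithms. For $\alpha\le1$, the first setting has $v=O(\Lambda\max|\nabla\rho|/\rho_c+N/\xi)$. In the second, $G_{\rm reg}$ is harmonic with values in $[\ln\xi,\ln L]$, so the interior gradient estimate gives $v=O(N\xi^{-1}\ln(L/\xi))$.

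\section{Analytical Procedure and Results}
\label{sec:results}

\subsection{Description of the removal law}

We define the \emph{combing time} $t_c$, and the ratio $\eta$ of the largest trap slope to the largest lattice slope, by
\begin{equation}
t_c=\frac{(1+\epsilon)^2}{\alpha\Lambda\epsilon^2k^2}=\frac{x_w^2}{4\pi^2\alpha\Lambda}\Big(1+\frac{2\mu}{V_0}\Big)^2,\qquad
\eta=\frac{2\sqrt{1+\epsilon}}{\epsilon kR_y}.
\label{eq:tc}
\end{equation}
The radii of the cloud do not appear in $t_c$.

\begin{theorem}\label{thm:main}
Consider the trap and lattice of Eq.~\eqref{eq:rho}, with $\eta\le1/12$.

(a) \emph{Any depth.} For $D=0$, the lifetime $T$ of one vortex placed uniformly at random in $\Omega$ satisfies, for every $u>0$,
\[
\limsup_{\alpha\to0}\ \PP(T>u\,t_c)\le2e^{-u/9}.
\]

(b) \emph{Any number of interacting vortices.} Suppose that $(1-2\eta)\epsilon^2\ge1$, and let $\alpha>0$ be arbitrary. If $D>0$, then for every initial configuration
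\[
\PP\big(n(t)>0\big)\le\E\,n(t)\le N\exp\Big(1-\frac{t}{10\,\ell\,t_c}\Big).
\]
If $D=0$ and the initial positions are random, the mean lifetime per vortex is at most $5\ell_0t_c$. The logarithms $\ell$ and $\ell_0$ are those of Proposition~\ref{prop:many} below, with $\lambda=2/(5t_c)$.

(c) \emph{Sharpness.} For $D=0$, one vortex starting at density $\rho_0$ has the lifetime
\[
T\ge\frac{\rho_0^2-\rho_c^2}{(1+\eta)^2(1+\epsilon)^2}\,t_c .
\]
Without the lattice, $T\ge(\rho_0^2-\rho_c^2)R_y^2/(4\alpha\Lambda)$.
\end{theorem}

On the central fringes $\rho_0$ reaches approximately $1+\epsilon$, so for small $\rho_c$ the lower bound in (c) is close to $t_c$. Thus the dependence of $t_c$ on both $V_0$ and $x_w$ is sharp. By (b), every vortex is gone with probability at least $1-p$ after the time $10\,\ell\,t_c\ln(eN/p)$.

We first establish two general mechanisms, and then evaluate their rates for the lattice.

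\subsection{Vortex Elimination Mechanisms}

\subsubsection{Drift across corrugated contours}

A shallow lattice has troughs that attract vortices, so friction contracts area there. A weakly damped vortex, however, does not settle in a trough. It runs along a density contour and repeatedly crosses the steep flanks of the fringes, where it loses energy quickly. The following result makes this precise.

\begin{proposition}\label{prop:one}
In the setting of Theorem~\ref{thm:main}(a), suppose that
\begin{equation}
K(S):=\oint_{\partial S}|\nabla\Phi|\,ds\ \ge\ \kappa\,|S|
\label{eq:K}
\end{equation}
for some $\kappa>0$, every regular value $c>\rho_c$ of $\rho$, and every component $S$ of $\{\rho>c\}$. Then $\limsup_{\alpha\to0}\PP(\alpha T>u)\le2e^{-\kappa u/2}$.
\end{proposition}

\begin{proof}
Write $b=-q\,\hat z\times\nabla\Phi-\alpha\nabla\Phi$ for the drift, and let $f_t$ be the probability density of the surviving vortex, with $f_0=1/|\Omega|$. Since $\nabla\cdot b=-\alpha\nabla^2\Phi$, we have $f_t\le e^{C\alpha t}/|\Omega|$ with $C=\max|\nabla^2\Phi|$. Put $\theta=\kappa/2$ and
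\[
F_\alpha=\alpha\int_0^{u/\alpha}e^{\theta\alpha t}f_t\,dt .
\]
These functions are bounded uniformly in $\alpha$. Choose a sequence $\alpha\to0$ that attains the upper limit in the statement and along which $F_\alpha$ converges weak-$*$ to a bounded function $F$.

For $\varphi\in C^1_c(\Omega)$, integrating the time derivative of $e^{\theta\alpha t}\int\varphi f_t$ gives
\begin{equation}
\int(b\cdot\nabla\varphi+\theta\alpha\varphi)F_\alpha=\alpha e^{\theta u}\int\varphi f_{u/\alpha}-\alpha\int\varphi f_0 .
\label{eq:weak}
\end{equation}
Letting $\alpha\to0$ yields $\int F\,(\hat z\times\nabla\Phi)\cdot\nabla\varphi=0$. Hence $F$ is constant on almost every closed contour of $\rho$.

By Eq.~\eqref{eq:rho}, $\rho$ has finitely many critical values, and each regular component $S$ is bounded by a single closed contour. Fix an interval $[c_1,c_2]$ of regular values above $\rho_c$, and a nested family of components $S(c)$ for $c$ in that interval. Take $\varphi=\chi(\rho)$ on $S(c_1)$ and $\varphi=0$ elsewhere, where $\chi(c_1)=0$ and $\chi'\ge0$ is supported in $(c_1,c_2)$. Then
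\[
b\cdot\nabla\varphi=-\alpha\chi'(\rho)|\nabla\Phi||\nabla\rho|,\qquad \int\varphi=\int\chi'(c)|S(c)|\,dc .
\]
Divide Eq.~\eqref{eq:weak} by $\alpha$, discard the nonnegative term containing $f_{u/\alpha}$, and pass to the limit. The coarea formula gives
\[
\int\chi'(c)\,F|_{\partial S(c)}\,K(S(c))\,dc\le\Big(\theta\|F\|_\infty+\frac1{|\Omega|}\Big)\int\chi'(c)|S(c)|\,dc .
\]
As $\chi'$ is arbitrary, Eq.~\eqref{eq:K} implies $\kappa\|F\|_\infty\le\theta\|F\|_\infty+1/|\Omega|$. Therefore $\int F\le1/\theta$.

On the other hand,
\[
\int F_\alpha=\int_0^ue^{\theta u'}\PP(\alpha T>u')\,du'\ge\frac{e^{\theta u}-1}{\theta}\,\PP(\alpha T>u).
\]
The upper limit is thus at most $\min\{1,(e^{\theta u}-1)^{-1}\}\le2e^{-\theta u}$.
\end{proof}

\subsubsection{Expansion of the many-vortex configuration space}

For a set $A$ of surviving vortices, let $\Sigma_A\subset\Omega^{|A|}$ be the open set of allowed configurations $Z$, and let $b_A$ be the drift in Eq.~\eqref{eq:model}. The conservative part of $b_A$ is divergence free. By Eq.~\eqref{eq:super}, the interactions can only increase the divergence. Consequently,
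\begin{equation}
-\alpha\nabla^2\Phi\ge\lambda>0\ \text{ in }\Omega\qquad\Longrightarrow\qquad\nabla\cdot b_A\ge\lambda|A| ,
\label{eq:div}
\end{equation}
however complicated the motion is. A volume that keeps expanding must leave the bounded set $\Sigma_A$. The difficulty is to carry this argument through all successive removals.

\begin{proposition}\label{prop:many}
Assume the hypothesis of Eq.~\eqref{eq:div}.

(i) For $D>0$, define
\[
h=\min\Big\{\frac{4D}{Nv^2},\frac{2}{N\lambda}\Big\},\qquad\Gamma=\max\Big\{1,\frac{|\Omega|}{4\pi Dh}\Big\},\qquad\ell=\ln\frac{500\sqrt\Gamma}{\lambda h}.
\]
Then $\E\,n(t)\le N\exp(1-\lambda t/4\ell)$ for every initial configuration.

(ii) For $D=0$, let the initial configuration have a probability density at most $(C_0/|\Omega|)^N$, and define
\[
Q=\frac{2v|\partial\Omega|}{\lambda|\Omega|}+\sqrt{\frac{2\pi Nv\xi}{\lambda|\Omega|}},\qquad\ell_0=\ln(C_0Q).
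\]
Then $\E\exp(\frac\lambda2\sum_iT_i)\le e^{N\ell_0}$, and hence $N^{-1}\E\sum_iT_i\le2\ell_0/\lambda$.
\end{proposition}

\begin{proof}[Proof of (i)]
We use the norms $\|f\|^2=|\Omega|^{-|A|}\int_{\Sigma_A}f^2$, so that $\|1\|\le1$. For $B\subseteq A$ and $f\ge0$ on $\Sigma_B$, put
\[
P_{AB}f(Z)=\E_Z\big[f(Z(h));\ \text{the survivors at time $h$ are exactly }B\big].
\]

\emph{Step 1: a time step without removal.} Fix the Brownian paths. Since the noise is additive, $Z(0)\mapsto Z(h)$ is an injective $C^1$ map on the set of points that stay in $\Sigma_A$. By Liouville's formula and Eq.~\eqref{eq:div}, its Jacobian is at least $e^{\lambda h|A|}$. Jensen's inequality and a change of variables give
\begin{equation}
\|P_{AA}f\|\le e^{-\lambda h|A|/2}\|f\| .
\label{eq:quiet}
\end{equation}

\emph{Step 2: an arbitrary time step.} Let removed vortices continue as free Brownian particles. The total drift has squared length at most $Nv^2$. By Girsanov's theorem, the law of the step has a density with respect to free Brownian motion whose second moment is at most $\exp(Nv^2h/2D)\le e^2$. The Cauchy-Schwarz inequality then gives
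\[
(P_{AB}f)^2(Z)\le e^2\,(p_h*f^2)(Z_B).
\]
Here $Z_B$ collects the coordinates in $B$, $f$ is extended by zero, and $p_h$ is the heat kernel, which has unit mass and maximum $(4\pi Dh)^{-|B|}$. Integrating this inequality, or taking its supremum, we obtain
\begin{equation}
\|P_{AB}f\|\le e\|f\|,\qquad\sup P_{AB}f\le e\,\Gamma^{|B|/2}\|f\| .
\label{eq:marked}
\end{equation}

\emph{Step 3: summing over histories.} Start from any configuration of $n$ vortices, with $1\le n\le N$. Fix an integer $J$, and set $j_i=\min\{\lceil T_i/h\rceil,J+1\}$ and $A_j=\{i:j_i>j\}$. The probability of a given list $(j_i)$ is
\[
\big(P_{A_0A_1}P_{A_1A_2}\cdots P_{A_{J-1}A_J}1\big)(Z(0)).
\]
Apply the second bound of Eq.~\eqref{eq:marked} to the first factor, its first bound to the remaining factors with $A_j\ne A_{j-1}$, and Eq.~\eqref{eq:quiet} to all others.

At most $n+1\le2n$ factors are exceptional. Because $e^{\lambda h|A_j|/2}\le e$, each of them costs at most $e^2$ relative to $e^{-\lambda h|A_j|/2}$, apart from one overall factor $\Gamma^{n/2}$. Since $\sum_{j=1}^J|A_j|=\sum_i(j_i-1)$, the probability is at most
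\[
\prod_ie^4\sqrt\Gamma\,e^{-\lambda h(j_i-1)/2}.
\]
Multiply by $\exp(\frac{\lambda h}4\sum_ij_i)$, sum over all lists, and let $J\to\infty$. Using $\lambda h\le2$, we find
\[
\E\exp\Big(\frac\lambda4\sum_iT_i\Big)\le\Big[\frac{e^4\sqrt\Gamma\,e^{\lambda h/4}}{1-e^{-\lambda h/4}}\Big]^n\le e^{n\ell}.
\]
By Jensen's inequality, $\E\sum_iT_i\le n\tau$ with $\tau=4\ell/\lambda$.

\emph{Step 4: restarting.} The last bound holds for every starting configuration, so it applies to the survivors at time $t$. With $M(t)=\int_t^\infty\E\,n(t')\,dt'$, it reads $M\le\tau\,\E\,n=-\tau M'$. Hence $M(t)\le N\tau e^{-t/\tau}$. As $\E\,n$ is nonincreasing, $\tau\,\E\,n(t+\tau)\le M(t)$. This proves the claim for $t\ge\tau$, and for $t<\tau$ it is trivial.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $Y_A(Z)=\exp(\frac\lambda2\sum_{i\in A}T_i)$, and let $I_n$ be the largest value of $|\Omega|^{-n}\int_{\Sigma_A}Y_A$ over sets with $|A|=n$. Thus $I_0=1$.

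By Eq.~\eqref{eq:div}, almost every orbit leaves $\Sigma_A$. Label each initial point by its exit point $z\in\partial\Sigma_A$ and its exit time $t$. The initial volume element is at most $e^{-\lambda nt}|b_A\cdot\nu|\,dS(z)\,dt$, where $\nu$ is the unit normal and $dS$ the surface element. Moreover, $Y_A=e^{\lambda nt/2}Y_B(z_B)$, where $B$ is the set of survivors. Intersections of boundary faces have zero surface measure and do not contribute. The integral over $t$ is at most $2/(\lambda n)$.

There are $n$ faces on which one vortex reaches $\partial\Omega$, and each has a flux factor at most $v|\partial\Omega|$. There are at most $n^2/4$ faces on which a pair annihilates, and each has a flux factor at most $2v\cdot2\pi\xi\cdot|\Omega|$. With $I_{-1}=0$, it follows that
\[
I_n\le\frac{2v|\partial\Omega|}{\lambda|\Omega|}\,I_{n-1}+\frac{2\pi Nv\xi}{\lambda|\Omega|}\,I_{n-2}.
\]
Induction gives $I_n\le Q^n$. Multiplying by $C_0^N$ proves the first claim, and Jensen's inequality proves the second.
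\end{proof}

\subsection{Vortex Elimination Rates: Dependence on $x_w$ and $V_0$}

We now evaluate $\kappa$ and $\lambda$ for the lattice. Write
\[
a'(x)=-\epsilon k\,g(x),\qquad g=\cos kx+\sigma,\qquad\sigma=\frac{2x}{\epsilon kR_x^2}.
\]
Inside the cloud $x^2/R_x^2+y^2/R_y^2<1+\epsilon$, and therefore
\begin{equation}
|\sigma|\le\eta,\qquad0\le\sigma'/k\le\eta^2/2,\qquad|\nabla\rho|\le(1+\eta)\epsilon k .
\label{eq:slopes}
\end{equation}

\begin{lemma}\label{lem:shallow}
If $\eta<1/3$, then Eq.~\eqref{eq:K} holds with
\[
\kappa=\frac{8(1-3\eta)\Lambda\epsilon^2k^2}{(4+5\epsilon)^2}.
\]
\end{lemma}

\begin{proof}
Put $w=a-c$. A component has the form $S=\{x\in I,\ |y|<R_y\sqrt w\}$, where $I$ is an interval at whose ends $w$ vanishes. On $I$ we have $0<w\le w_*:=1+\epsilon-c$. On $\partial S$,
\[
|\nabla\Phi|=\frac{\Lambda|\nabla\rho|}{2c},\qquad ds=\frac{|\nabla\rho|}{|\rho_y|}\,dx,\qquad|\rho_y|=\frac{2\sqrt w}{R_y}.
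\]
Using $|\nabla\rho|^2\ge w'^2$ and $|S|=2R_y\int_I\sqrt w\,dx$, we obtain
\begin{equation}
\frac{K(S)}{|S|}\ge\frac\Lambda{4c}\,\frac{\int_Iw'^2w^{-1/2}\,dx}{\int_Iw^{1/2}\,dx}.
\label{eq:ratio}
\end{equation}

For any smooth $\zeta$, the derivative of $\zeta\sqrt w$ integrates to zero over $I$. The numerator of the last fraction therefore equals
\[
\int_I\big(w'^2+\tfrac12\zeta w'+\zeta'w\big)w^{-1/2}\,dx .
\]
We choose $\zeta=-2\beta g\sin kx$ with a constant $\beta>0$. Then $w'^2=\epsilon^2k^2g^2$ and $\frac12\zeta w'\ge-\beta\epsilon kg^2$. Substituting $\cos kx=g-\sigma$ gives
\[
\zeta'=2\beta k\Big[1-\sigma^2-2g^2+3g\sigma-\frac{\sigma'}k\sin kx\Big]\ge2\beta k\Big[1-2\eta-\Big(2+\frac{3\eta}2\Big)g^2\Big].
\]
Here we used Eq.~\eqref{eq:slopes}, $3|g\sigma|\le\frac32\eta(1+g^2)$, and $\frac32(\eta+\eta^2)\le2\eta$. Hence
\[
w'^2+\tfrac12\zeta w'+\zeta'w\ge kg^2\big[\epsilon^2k-\beta\epsilon-\beta(4+3\eta)w_*\big]+2\beta k(1-2\eta)w .
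\]
The bracket vanishes for $\beta=\epsilon^2k/[\epsilon+(4+3\eta)w_*]$. Equation~\eqref{eq:ratio} then yields
\[
\frac{K(S)}{|S|}\ge\frac{\Lambda\beta k(1-2\eta)}{2c}\ge\frac{1-2\eta}{1+3\eta/4}\cdot\frac{\Lambda\epsilon^2k^2}{2c\,(4+5\epsilon-4c)} .
\]
The first fraction on the right is at least $1-3\eta$, and $c(4+5\epsilon-4c)\le(4+5\epsilon)^2/16$.
\end{proof}

\begin{lemma}\label{lem:deep}
If $(1-2\eta)\epsilon^2\ge1$, then wherever $\rho>0$,
\[
-\nabla^2\ln\rho\ge\nu_*k^2,\qquad\nu_*=\frac{(1-2\eta)\epsilon}{1+\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $\phi=-\sin kx$. The $y$ derivatives and the curvature of the trap contribute positively to $-\nabla^2\ln\rho$, so
\[
-\rho^2\nabla^2\ln\rho\ge k^2(\epsilon^2g^2+\epsilon\phi\rho).
\]
At fixed $x$ we have $0<\rho\le\rho_1:=1+\epsilon\phi$. It therefore suffices to show that the concave function $\epsilon^2g^2+\epsilon\phi\rho-\nu_*\rho^2$ of $\rho$ is nonnegative at $\rho=0$ and at $\rho=\rho_1$. The first case is clear. In the second, $g^2\ge1-\phi^2-2\eta$ bounds it below by
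\[
(1-2\eta)\epsilon^2-1+\rho_1-\nu_*\rho_1^2 .
\]
This expression is concave in $\rho_1\in[0,1+\epsilon]$. It is nonnegative at $\rho_1=0$ by hypothesis, and it equals $2\eta\epsilon$ at $\rho_1=1+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\eta\le1/12$, Lemma~\ref{lem:shallow} gives $\alpha\kappa\ge6/(25t_c)$. Since $3/25>1/9$, Proposition~\ref{prop:one} proves (a).

Lemma~\ref{lem:deep} gives
\[
-\alpha\nabla^2\Phi\ge\frac{(1-2\eta)(1+\epsilon)}{2\epsilon\,t_c}\ge\frac2{5t_c},
\]
so Proposition~\ref{prop:many} proves (b).

For (c), along a single trajectory $d\rho^2/dt=-\alpha\Lambda|\nabla\rho|^2$. We integrate this identity using Eq.~\eqref{eq:slopes}, or using $|\nabla\rho|^2\le4/R_y^2$ when there is no lattice.
\end{proof}

\subsection{Optimized Protocols for Vortex Removal}

\begin{enumerate}
\item \emph{Role of $V_0$.} The rate $1/t_c$ grows as $V_0^2$ for weak lattices and then saturates. At $V_0=2\mu$, where the troughs of the TF profile become empty, it is already one quarter of its value at infinite depth. A much deeper lattice therefore gains at most a constant factor, while Ref.~\cite{comb} finds that it creates vortices during the ramp-down. This supports the moderate amplitudes favored there.

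\item \emph{Role of $x_w$ and of the cloud size.} The rate grows as $x_w^{-2}$ for as long as the particle description applies. The time scale $R_y^2/(4\alpha\Lambda)$ of the bare trap exceeds $t_c$ by the factor $[\pi R_y\epsilon/(x_w(1+\epsilon))]^2$. The experiment of Ref.~\cite{comb} has $R_y\approx26\,\mu$m, $x_w=3.46\,\mu$m and $\epsilon\approx2.95$, so that $\eta\approx0.03$ and the factor is about $300$ at equal $\alpha\Lambda$. This number is only indicative, because those fringes are about seven healing lengths apart. The constants and the logarithm in Theorem~\ref{thm:main}(b) are also too generous to predict the measured fractions.

\item \emph{Role of the release.} Theorem~\ref{thm:main} describes the stage during which the lattice is held on. Once the cloud is cut into pieces, their relative phases are no longer fixed, and merging them can create vortices~\cite{Scherer}. The following design avoids cutting the cloud.
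\end{enumerate}

Take a convex box trap and place thin walls on the lines $x=jx_w$, for integer $j$. Each wall is attached to the upper boundary and stops a distance $d>0$ short of the lower one. Chords shorter than $d$ carry no wall. The fluid region $U$ is then connected and simply connected. We call this arrangement an \emph{open comb}. The total length of its walls is $|U|/x_w$, up to a correction of the order of the perimeter when $d\lesssim x_w$.

\begin{theorem}\label{thm:open}
Consider the hard-wall setting.

(a) For the open comb, both parts of Proposition~\ref{prop:many} hold with $\lambda=2\alpha/(x_w^2+d^2)$. In particular, for $D>0$ and every initial configuration,
\[
\E\,n(t)\le N\exp\Big(1-\frac{\alpha t}{2\ell\,(x_w^2+d^2)}\Big).
\]

(b) Let any pattern of walls form, together with the boundary of the box, a connected set of length at most $|U|/x_w$. Then for $D=0$ there is a starting point at which a single vortex survives for at least
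\[
\frac{\delta_0^2-16\xi^2}{16\alpha},\qquad\delta_0=\frac{x_w}2\Big(1-\frac{\pi x_w^2}{4|U|}\Big),
\]
provided that $\delta_0>4\xi$.
\end{theorem}

\begin{proof}
Let $\delta$ be the radius of the largest disk contained in $U$. We use three classical properties of the conformal radius of a simply connected region:
\begin{itemize}
\item Liouville's equation, $\nabla^2\ln r=-4/r^2$~\cite{Richardson};
\item the Koebe and Bieberbach bounds, ${\rm dist}(X,\partial U)\le r(X)\le4\,{\rm dist}(X,\partial U)$ and $|\nabla r|\le4$~\cite{Pommerenke};
\item Ahlfors's bound $1/2$ on Landau's constant, which gives $r\le2\delta$~\cite{Ahlfors}.
\end{itemize}

(a) Every point of $U$ lies within $x_w/2$ of one of the lines $x=jx_w$. The foot of the perpendicular lies on a wall, outside the box, or in a gap. In the last case it is within $d/2$ of an end of that gap. Hence $2\delta\le(x_w^2+d^2)^{1/2}$, and
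\[
-\alpha\nabla^2\Phi=\frac{2\alpha}{r^2}\ge\frac{2\alpha}{x_w^2+d^2}.
\]

(b) The $\delta$-neighborhood of a connected set of length $\mathcal L$ has area at most $2\delta\mathcal L+\pi\delta^2$. Indeed, we may start from one disk and attach segments one at a time, each adding at most $2\delta$ times its length; curved walls follow by approximation. This neighborhood covers $U$, so $|U|\le2\delta|U|/x_w+\pi\delta^2$, which implies $\delta\ge\delta_0$. A vortex at the center of the largest disk starts with $r\ge\delta_0$ and is removed with $r\le4\xi$. In between, $dr^2/dt=-\alpha|\nabla r|^2\ge-16\alpha$.
\end{proof}

Thus, for $\xi\ll x_w$ and $d\lesssim x_w$, no pattern with the same wall length outperforms the open comb by more than constant and logarithmic factors. Combs are known to be asymptotically optimal in a related eigenvalue problem~\cite{Tilli}.

The complete protocol has three stages. First, the teeth are inserted. Any vortices created at this stage merely change the initial configuration, which is arbitrary in Theorem~\ref{thm:open}(a). Second, the comb is held for the time $2\ell(x_w^2+d^2)\ln(eN/p)/\alpha$, after which it is empty with probability at least $1-p$. Third, the teeth are pulled out along their own length.

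During this last stage every wall has zero normal velocity, and $U$ remains connected and simply connected. In the incompressible description underlying Eq.~\eqref{eq:model}, the phase of a vortex-free state is then single valued and harmonic, with zero normal derivative on $\partial U$. It is therefore constant. No circulation is stored on the teeth and no relative phase remains between channels, so the fluid stays at rest throughout the release. Real teeth have a finite thickness and must move below the critical velocity for vortex shedding~\cite{Frisch}.

\section{Conclusions and Future Exploration}
\label{sec:concl}

We have derived a removal law for the vortex comb, with matching upper and lower bounds. The lattice replaces the squared radius of the cloud in the vortex lifetime by a length squared proportional to $x_w^2(1+2\mu/V_0)^2$. For sufficiently deep lattices, the guarantee covers any number of interacting vortices of either sign and, with thermal noise, every initial configuration. The open comb retains this guarantee while keeping the condensate connected, so that its release stores neither circulation nor relative phase.

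Several questions remain open. Our results require friction and treat vortices as particles with a constant logarithm $\Lambda$ and an idealized interaction. They do not explain the removal at $\gamma=0$ reported in Ref.~\cite{comb}, nor the position of the optimum at $x_w$ of a few healing lengths, where vortices convert into sound. For $V_0<2\mu$, our upper bound concerns weak damping and independent vortices. Including their interactions at fixed $\Lambda$, and controlling the ramp-down of a sinusoidal lattice, are natural next steps. Finally, the predicted dependence on $V_0$ and $x_w$, and the open-comb protocol, could be tested with existing programmable optical potentials.

\end{document}
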